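# Exact Doeblin Curves and the Sharp Rate of Multi-Way Dissipation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Doeblin curves of Lee, Lu, Makur, and Singh describe how a Markov kernel contracts a whole collection of power-constrained input distributions. Their main bounds on the average extremal curve can be arbitrarily far apart, and their upper bounds on the uniform average curve need extra restrictions on the collection. We compute the uniform average curve exactly for every Markov kernel and show that it is always concave. We sharpen both bounds on the average extremal curve, so that they are within a factor of two for every kernel, and we prove that the new bounds are the best possible of their kind. They coincide for every quasi-concave additive noise, in every dimension and norm. We then prove a bound for cascades of channels that is stronger than any obtained by iterating the exact Gaussian curve. After $n$ standard Gaussian channels joined by arbitrary relays of power $p$, the largest complementary Doeblin coefficient is asymptotic to $p/(8\log n)$, uniformly in the dimension and the number of inputs. We also find the sharp constant in the total variation dissipation theorem of Polyanskiy and Wu.

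## I. Introduction

Strong data processing inequalities measure how much closer distributions become when they pass through a noisy channel. For two distributions, the classical measure is Dobrushin's coefficient for total variation (TV) distance. For a collection of distributions, the corresponding measure is the Doeblin coefficient, which is the mass shared by all members of the collection [3]. Both coefficients are trivial for channels as basic as additive Gaussian noise.

Polyanskiy and Wu [2] showed that two-way contraction reappears, in nonlinear form, once the input power is constrained. Lee, Lu, Makur, and Singh [1] extended this idea to arbitrary collections. They defined an *average extremal* Doeblin curve $\mathrm F_K^{\mathsf{AE}}$ and a *uniform average* Doeblin curve $\mathrm F_K^{\mathsf{UA}}$. In the notation recalled below, their main bound [1, Theorem 2] states that every absolutely continuous kernel $K$ satisfies

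$$
t\,\theta\big(\mathbf 0,M^{-1}(p/t)\big)\le \mathrm F_K^{\mathsf{AE}}(t;p)\le t\,\hat\Theta\big(2\gamma M^{-1}(p/t)\big),\tag{1}
$$

where $\gamma\ge 1/2$ is the Jung constant of the input space.

The two sides of (1) are shown in [1] to agree for certain additive noises in dimension one or under the $\ell^\infty$-norm. The applications in [1], however, all use $\mathrm F_K^{\mathsf{UA}}$. Its upper bounds there require sub-Gaussian inputs indexed by a finite or totally bounded set, and they deteriorate as that set grows. Closed forms for $\mathrm F_K^{\mathsf{UA}}$ and conditions for concavity are posed as open problems in [1, Section VI].

### A. Main Contributions and Outline

Section II treats a single channel. Theorem 1 gives an exact formula for $\mathrm F_K^{\mathsf{UA}}$ with no assumption on $K$. The idea is to take a concave envelope separately at each output point, and only then integrate. Theorem 2 improves both sides of (1) and proves that the improved bounds are optimal. Theorem 3 shows that the lower bound in (1) is exact for all quasi-concave additive noises. Several closed forms follow.

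Section III treats cascades. Theorem 4 bounds the end-to-end complementary Doeblin coefficient using only the capacity of the channel and the overlaps of *pairs* of its rows. Theorem 5 deduces sharp, dimension-free asymptotics for Gaussian cascades.

The proofs are in Sections IV and V, and two technical lemmata are in the Appendix.

### B. Related Literature

The closest works are [1] and [2]. We use their homogeneity reduction ([2, Proposition 2], [1, Proposition 5]). Our upper bound on $\mathrm F_K^{\mathsf{AE}}$ refines their coupling argument by measuring the coupled inputs from the origin instead of through their diameter.

Cascades of Gaussian channels with a peak power constraint were studied in [4]. Under an average power constraint $p$, Polyanskiy and Wu proved that the TV-information is at most $Cp/\log n$ for an unspecified constant $C$, and that the order $1/\log n$ is attained [2, Theorem 1]. Their upper bound, like the multi-way bound of [1, Theorem 6], iterates a one-step curve. Our upper bounds use a different argument, while our matching construction follows the idea in [2] of sending rare, large pulses. Pairwise overlap conditions are known in Markov chain theory through the pseudo-small sets of Roberts and Rosenthal [5].

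We also use the convexity of the volume of inner parallel bodies, which we attribute to Matheron [6] and reprove in the Appendix. Proposition 2, and no other result here, relies on Mulgund's recent comparison theorem for Gaussian maxima [7].

### C. Preliminaries

Logarithms are natural, $z_+=\max\{z,0\}$, and $\Phi$ is the standard Gaussian distribution function. Let $(\mathcal X,\|\cdot\|)$ be a separable Banach space with closed balls $\mathcal B(x,r)$. Let $K$ be a Markov kernel from $\mathcal X$ to a Polish space $\mathcal Y$, with rows $K_x=K(\cdot\mid x)$. Fix a convex, strictly increasing *power function* $M:\mathbb R_+\to\mathbb R_+$ with $M(0)=0$, and write $c(x)=M(\|x\|)$.

The *greatest common component* $\bigwedge_iP_i$ of a family of finite measures is the largest measure lying below all of them. For a finite measure $\pi$ and $a\ge0$, it satisfies [1, Appendix A]

$$
\bigwedge_i(\pi+aP_i)=\pi+a\bigwedge_iP_i.\tag{2}
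$$

The *Doeblin coefficient* is $\tau(K)=(\bigwedge_xK_x)(\mathcal Y)$, and its complement is $\rho(K)=1-\tau(K)$. We write $\rho_{\mathcal S}(K)$ when only the rows indexed by $\mathcal S$ are kept. The functions in (1) are $\theta(x,r)=\rho_{\mathcal B(x,r)}(K)$ and $\Theta(r)=\sup_x\theta(x,r)$.

Let $W$ be a kernel from a Polish space $\mathcal U$ to $\mathcal X$. Its *uniform average power* is
$$\|W\|_{\mathsf{UA}}=\sup_u\int c\,\mathrm dW_u.$$
Put $a=\rho(W)$ and write $W_u=(1-a)\pi+aV_u$, where $(1-a)\pi=\bigwedge_uW_u$. In the *maximal coupling* $\{X_u\}$ used in [1], with probability $1-a$ all the $X_u$ equal one sample from $\pi$. Otherwise $X_u=\tilde X_u$, where the variables $\tilde X_u\sim V_u$ are independent. The *average extremal power* is
$$\|W\|_{\mathsf{AE}}=\mathbb E\big[\sup_uc(X_u)\big],$$
whenever the supremum is measurable. The two Doeblin curves are

$$
\mathrm F_K^{\bullet}(t;p)=\sup\{\rho(WK):\rho(W)\le t,\ \|W\|_\bullet\le p\},\qquad \bullet\in\{\mathsf{UA},\mathsf{AE}\},
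$$

where $\mathcal U$ is arbitrary. Throughout, $t\in(0,1]$ and $p>0$.

For a non-decreasing $f:\mathbb R_+\to[0,1]$, let $\hat f$ be its upper concave envelope. For $s>0$, define

$$
f^\star(s)=\sup_{v\ge s}\frac sv f(v),\qquad \mathsf Hf(s)=\int_1^\infty f(sw)\frac{\mathrm dw}{w^2}.\tag{3}
$$

## II. Main Results on Doeblin Curves

### A. Variational Characterization for Arbitrary Kernels

We first record that absolute continuity can be removed from [1, Theorem 1].

**Proposition 1 (Variational Characterization).** *Every family $K=\{K_x\}$ of probability measures on $\mathcal Y$ satisfies*

$$
\tau(K)=\inf_{m\in\mathbb N}\ \inf_{x_1,\dots,x_m}\ \inf_{A_1,\dots,A_m}\ \sum_{i=1}^mK_{x_i}(A_i),\tag{4}
$$

*where the last infimum is over measurable partitions of $\mathcal Y$. Equivalently, $\rho(K)=\sup\{\rho_{\mathcal S}(K):\mathcal S\text{ finite}\}$.*

This is an instance of the classical order continuity of the total variation norm [8]. A short proof is in Section IV-A.

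### B. The Exact Uniform Average Doeblin Curve

**Definition 1 (Profiles).** For $s\ge0$, let $\nu_s=\bigwedge_{x:\,c(x)\le s}K_x$. The *profile* of $K$ is
$$g(s)=1-\nu_s(\mathcal Y)=\theta(\mathbf 0,M^{-1}(s)).$$
A *pointwise profile* of $K$ is a measurable function $\psi:\mathcal Y\times\mathbb R_+\to[0,1]$, non-decreasing in its second argument, such that

$$
\nu_q(\mathrm dy)=(1-\psi(y,q))\,K_{\mathbf 0}(\mathrm dy)\quad\text{for every rational }q\ge0.\tag{5}
$$

A pointwise profile always exists. Indeed, $\nu_q\le K_{\mathbf 0}$ and $\nu_q$ is non-increasing in $q$. We may therefore choose $[0,1]$-valued versions $\psi_q$ of $1-\mathrm d\nu_q/\mathrm dK_{\mathbf 0}$ and set $\psi(y,s)=\sup_{q\le s}\psi_q(y)$, with $q$ rational. If $K$ has a positive density $k(y\mid x)$ that is continuous in $x$, then separability allows the choice

$$
\psi(y,s)=1-\inf_{x:\,c(x)\le s}\frac{k(y\mid x)}{k(y\mid\mathbf 0)}.\tag{6}
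$$

Let $\hat\psi(y,\cdot)$ be the upper concave envelope of $\psi(y,\cdot)$.

**Theorem 1 (Exact Uniform Average Doeblin Curve).** *For every Markov kernel $K$,*

$$
\mathrm F_K^{\mathsf{UA}}(t;p)=t\int_{\mathcal Y}\hat\psi\Big(y,\frac pt\Big)\,K_{\mathbf 0}(\mathrm dy).\tag{7}
$$

*In particular, $\mathrm F_K^{\mathsf{UA}}$ is jointly concave in $(t,p)$. The supremum defining it is approached by kernels $W$ with finitely many rows, each supported on at most three points.*

Theorem 1 is proved in Section IV-A. It shows that the concave envelopes in the generalization and circuit bounds of [1, Theorems 3 and 4] can be dropped.

### C. Optimal Bounds on Power-Constrained Doeblin Curves

The next theorem determines what the profile alone says about the two curves.

**Theorem 2 (Optimal Bounds on Doeblin Curves).** *For every Markov kernel $K$ with profile $g$, and with $s=p/t$,*

$$
t\,g^\star(s)\ \le\ \mathrm F_K^{\mathsf{AE}}(t;p)\ \le\ t\,\hat g(s)\ \le\ \mathrm F_K^{\mathsf{UA}}(t;p)\ \le\ t\,\mathsf Hg(s).\tag{8}
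$$

*Moreover, $\hat g\le2g^\star$.*

*Each inequality in (8) is optimal. More precisely, let $\mathcal X=\mathbb R$, and let $g:\mathbb R_+\to[0,1]$ be any continuous non-decreasing function with $g(0)=0$.*

1. *Some kernel with profile $g$ makes the second and third inequalities equalities for all $t,p$.*
2. *For every $\delta>0$, some kernel with profile $g$ makes the fourth inequality an equality and satisfies $\mathrm F_K^{\mathsf{AE}}(t;p)\le tg^\star(s)+\delta$ for all $t,p$.*

Theorem 2 is proved in Section IV-B. It contains both sides of (1). Indeed, $g^\star\ge g$, while $s\mapsto\hat\Theta(2\gamma M^{-1}(s))$ is a concave majorant of $g$ and hence of $\hat g$. The ratio of the two sides of (1) can be infinite, for example when $g$ vanishes near zero but not identically. The ratio of the new bounds on $\mathrm F_K^{\mathsf{AE}}$ is at most two. When $g$ is concave, they coincide.

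**Corollary 1 (Failure of Concavity).** *There is an absolutely continuous kernel $K$ for which $\mathrm F_K^{\mathsf{AE}}(\cdot\,;1)$ is not concave.*

Thus, the concavity question of [1] has opposite answers for the two power constraints.

### D. Additive Noise Channels

A density $f$ on $\mathbb R^d$ is *quasi-concave* if all the sets $\{f>\lambda\}$ are convex. This includes every log-concave density, and no symmetry is required.

**Theorem 3 (Quasi-Concave Noise).** *Equip $\mathbb R^d$ with any norm, and let $K_x$ have density $f(\cdot-x)$, where $f$ is quasi-concave. For every power function $M$,*

$$
\mathrm F_K^{\mathsf{AE}}(t;p)=t\,\theta\big(\mathbf 0,M^{-1}(p/t)\big).\tag{9}
$$

*If $M(z)=z^\kappa$ with $\kappa>1$, then*

$$
\mathrm F_K^{\mathsf{AE}}\le\mathrm F_K^{\mathsf{UA}}\le\frac{\kappa}{\kappa-1}\,\mathrm F_K^{\mathsf{AE}},\tag{10}
$$

*and the constant $\kappa/(\kappa-1)$ cannot be reduced.*

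Equation (9) removes the factor $2d/(d+1)$ from [1, Corollary 1] for these noises. In contrast to [1, Propositions 7 and 8], the bound (10) involves neither the size of $\mathcal U$ nor a tail assumption.

**Corollary 2 (Closed-Form Uniform Average Curves).** *Use the Euclidean norm and $M(z)=z^2$, and put $s=p/t$.*

1. *For noise $Z\sim\mathsf{Normal}(0,I_d)$,*
$$
\mathrm F_K^{\mathsf{UA}}(t;p)=\mathrm F_K^{\mathsf{AE}}(t;p)=t\Big(1-e^{-s/2}\,\mathbb E\big[e^{-\sqrt s\|Z\|}\big]\Big).\tag{11}
$$
*For $d=1$, this equals $t(1-2\Phi(-\sqrt s))$.*
2. *For the Laplace density $e^{-|z|/b}/(2b)$, both curves equal $t(1-e^{-\sqrt s/b})$.*
3. *For the Cauchy density $\sqrt\beta/(\pi(1+\beta z^2))$, both curves equal $(2t/\pi)\arctan\sqrt{\beta s}$.*
4. *For uniform noise on $[-1,1]$, the curves differ:*
$$\mathrm F_K^{\mathsf{AE}}(t;p)=t\min\{1,\sqrt s\},\qquad \mathrm F_K^{\mathsf{UA}}(t;p)=t\big(1-(1-\sqrt s)_+^2\big).$$

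The one-dimensional values of $\mathrm F_K^{\mathsf{AE}}$ here already follow from [1, Corollaries 1 and 2].

We can also solve the Gaussian problem with a prescribed number of inputs. Let $\mathrm F_{K,m}^{\mathsf{UA}}$ be the uniform average curve restricted to $|\mathcal U|=m\ge2$. For independent standard Gaussians $N_1,\dots,N_m$ with average $\bar N$, put
$$\zeta_m=\sqrt{\tfrac m{m-1}}\,\max_i(N_i-\bar N).$$

**Proposition 2 (Gaussian Curve for $m$ Inputs).** *In the setting of Corollary 2, Part 1,*

$$
\mathrm F_{K,m}^{\mathsf{UA}}(t;p)\le t\Big(1-e^{-s/2}\,\mathbb E\big[e^{-\sqrt s\,\zeta_m}\big]\Big),
$$

*with equality if $d\ge m-1$.*

The results of this subsection are proved in Section IV-C.

## III. Main Results on Applications

### A. Cascades of Channels

An *$n$-stage cascade* is a Markov chain

$$
u\to X_1\to Y_1\to X_2\to\cdots\to X_n\to Y_n,
$$

in which $X_1\sim W_u$, $Y_k\sim K_{X_k}$, and $X_{k+1}\sim\Gamma_k(\cdot\mid Y_k)$. The relay kernels $\Gamma_k$ are arbitrary but do not depend on $u$. Let $\mathbb P_u$ be the law of the chain, and let $T$ be the kernel from $u$ to $Y_n$.

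The cascade has *uniform power* $p$ if $\mathbb E_u[c(X_k)]\le p$ for all $u$ and $k$. With a random source $U$, it has *average power* $p$ if $\mathbb E[c(X_k)]\le p$ for all $k$. Define the capacity and the pairwise overlap

$$
C=\sup_{\mathbb E[c(X)]\le p}I(X;Y),\qquad
\omega(R)=\inf_{\|x\|\le R,\ c(x')\le2p}\big(1-\|K_x-K_{x'}\|_{\mathsf{TV}}\big),
$$

where $Y\sim K_X$.

**Theorem 4 (Multi-Way Contraction from Pairwise Overlap).** *Let $n\ge2$ and $R>0$ with $\omega(R)>0$. Every $n$-stage cascade of uniform power $p$ satisfies*

$$
\rho(T)\le\frac p{M(R)}+\frac{3+4\sqrt C}{\sqrt{(n-1)\,\omega(R)}}.\tag{12}
$$

There is a companion bound for the TV-information $I_{\mathsf{TV}}(U;Y)=\|P_{U,Y}-P_U\otimes P_Y\|_{\mathsf{TV}}$.

**Proposition 3 (TV-Information of a Cascade).** *Let $R>0$ with $\omega(R)>0$. Every $n$-stage cascade of average power $p$ satisfies*

$$
I_{\mathsf{TV}}(U;Y_n)\le\frac{2p}{M(R)}+\frac3{\sqrt{n\,\omega(R)}}.\tag{13}
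$$

Both results are proved in Section V-A.

### B. Sharp Dissipation in Gaussian Cascades

**Theorem 5 (Sharp Rate of Dissipation).** *Let $K$ add $\mathsf{Normal}(0,I_d)$ noise, use the Euclidean norm and $M(z)=z^2$, and fix $p>0$. As $n\to\infty$,*

$$
\sup\rho(T)=\frac p{8\log n}+O\big((\log n)^{-3/2}\big),\tag{14}
$$

$$
\sup I_{\mathsf{TV}}(U;Y_n)=\frac p{4\log n}+O\big((\log n)^{-3/2}\big).\tag{15}
$$

*In (14), the supremum is over cascades of uniform power $p$ from any given source space with $|\mathcal U|\ge2$. In (15), it is over all random sources and cascades of average power $p$. The implied constants depend only on $p$.*

Theorem 5 is proved in Section V-B. Equation (15) shows that the asymptotically optimal constant in the TV bound of [2, Theorem 1] is $1/4$.

Equation (14) cannot be obtained by iterating even the exact curve $\mathrm F=\mathrm F_K^{\mathsf{UA}}(\cdot\,;p)$. Since $\mathrm F$ is non-decreasing and $\mathrm F(t)/t\le1$ is non-increasing, the $n$-fold iterate satisfies
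$$\mathrm F^{\circ n}(1)\ge t_0\big(\mathrm F(t_0)/t_0\big)^n\quad\text{for every }t_0\in(0,1].$$
For $t_0=p/(2\log n)$, formula (11) gives $\mathrm F(t_0)/t_0\ge1-2\Phi(-\sqrt{2\log n})=1-o(1/n)$. Iteration therefore loses a factor of at least $4-o(1)$. Taking $t_0=1$ shows that $\mathrm F^{\circ n}(1)\to1$ as $d\to\infty$, so iteration gives no dimension-free bound at all.

Theorem 5 also applies to the group privacy notion of [1]. The weighted coefficients $\rho_{\boldsymbol\epsilon}$ defined there are at most $\rho$, by (4). In the noisy gradient method of [1, Theorem 6], the pre-noise iterates, divided by the noise scales, form a Gaussian cascade. If the power levels in that theorem are at most $p$, then (14) bounds $\rho_{\boldsymbol\epsilon}$ after $n$ steps, for every group size and dimension.

## IV. Proofs of Main Results on Doeblin Curves

### A. Proofs of the Exact Characterizations

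*Proof of Proposition 1.* For finite $\mathcal S$, let $\mu_{\mathcal S}=\bigwedge_{x\in\mathcal S}K_x$. Its density with respect to $\sum_{x\in\mathcal S}K_x$ is the minimum of the densities of the $K_x$. Every partition $\{A_x\}_{x\in\mathcal S}$ satisfies $\sum_xK_x(A_x)\ge\mu_{\mathcal S}(\mathcal Y)$, with equality if each point is assigned to a minimizing index. Hence, the right side of (4) equals $\alpha=\inf_{\mathcal S}\mu_{\mathcal S}(\mathcal Y)$, and clearly $\tau(K)\le\alpha$.

Choose increasing finite sets $\mathcal S_j$ with $\mu_{\mathcal S_j}(\mathcal Y)\to\alpha$. The measures $\mu_{\mathcal S_j}$ decrease to a measure $\mu$ of mass $\alpha$. For any $x$, the non-negative measure $\mu_{\mathcal S_j}-\mu_{\mathcal S_j\cup\{x\}}$ has mass tending to zero. Thus $\mu(A)\le K_x(A)+o(1)$ for every measurable $A$. So $\mu\le K_x$ for all $x$, which gives $\tau(K)\ge\alpha$. ∎

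*Proof of Theorem 1.* Put $s=p/t$. We start with the homogeneity reduction of [1], [2]:

$$
\mathrm F_K^{\mathsf{UA}}(t;p)=t\sup\{\rho(VK):\|V\|_{\mathsf{UA}}\le s\}.\tag{16}
$$

If $\rho(W)\le t$, then $W=(1-t)\pi+tV$ for a probability measure $\pi$ and a kernel $V$. We have $\|V\|_{\mathsf{UA}}\le\|W\|_{\mathsf{UA}}/t$, and $\rho(WK)=t\rho(VK)$ by (2). Conversely, if $\|V\|_{\mathsf{UA}}\le s$, then $W=(1-t)\delta_{\mathbf 0}+tV$ is admissible. This proves (16), also when $\mathcal U$ is held fixed.

Let $\Psi(s)=\int\hat\psi(y,s)K_{\mathbf 0}(\mathrm dy)$. The integrand is measurable by Lemma 1, Part 1. The function $\Psi$ is concave, and hence continuous, on $(0,\infty)$.

**Upper bound:** Fix a rational $\epsilon>0$, and let $c_\epsilon(x)=\epsilon\lceil c(x)/\epsilon\rceil$. For every probability measure $P$ with $\int c\,\mathrm dP\le s$ and every measurable $A$,

$$
\begin{aligned}
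PK(A)&\overset{(a)}{\ge}\int\nu_{c_\epsilon(x)}(A)\,P(\mathrm dx)\\
&\overset{(b)}{=}\int_A\Big(1-\int\psi(y,c_\epsilon(x))\,P(\mathrm dx)\Big)K_{\mathbf 0}(\mathrm dy)\\
&\overset{(c)}{\ge}\int_A\big(1-\hat\psi(y,s+\epsilon)\big)K_{\mathbf 0}(\mathrm dy).
\end{aligned}
$$

Here (a) uses $c\le c_\epsilon$, (b) uses (5), and (c) uses Jensen's inequality and $\int c_\epsilon\,\mathrm dP\le s+\epsilon$. The last measure does not depend on $P$. Hence $\rho(VK)\le\Psi(s+\epsilon)$ whenever $\|V\|_{\mathsf{UA}}\le s$. Now let $\epsilon\to0$.

**Lower bound:** Let $\mathcal V$ be the family of probability measures $P$ with at most two support points and $\int c\,\mathrm dP\le s$. Put $\nu=\bigwedge_{P\in\mathcal V}PK$. Take rational $a\in[0,1]$ and $q,q'\ge0$ with $aq+(1-a)q'\le s$. Applying (2) twice gives

$$
\nu\le\bigwedge_{c(x)\le q}\ \bigwedge_{c(x')\le q'}\big(aK_x+(1-a)K_{x'}\big)=a\nu_q+(1-a)\nu_{q'}.
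$$

Thus $\nu\le K_{\mathbf 0}$, and $K_{\mathbf 0}$-almost everywhere,
$$\frac{\mathrm d\nu}{\mathrm dK_{\mathbf 0}}\le1-a\psi(\cdot,q)-(1-a)\psi(\cdot,q').$$
There are only countably many triples $(a,q,q')$. Lemma 1, Part 1 therefore gives $\mathrm d\nu/\mathrm dK_{\mathbf 0}\le1-\hat\psi(\cdot,s)$ almost everywhere, so $\nu(\mathcal Y)\le1-\Psi(s)$. By Proposition 1, finite subfamilies $V$ of $\mathcal V$ make $\rho(VK)$ arbitrarily close to $\Psi(s)$.

Together with (16), this proves (7) and the claim about supports. Finally, $t\Psi(p/t)$ is the perspective of a concave function, so it is jointly concave. ∎

### B. Proofs of the Optimal Bounds

*Proof of Theorem 2.*

**Lower bound on $\mathrm F_K^{\mathsf{AE}}$:** Fix $v\ge s$, and put $a=p/v\le t$. Take a finite set $\mathcal S\subseteq\{c\le v\}$ with at least two points, and let $W_u=(1-a)\delta_{\mathbf 0}+a\delta_u$ for $u\in\mathcal S$. Then $\rho(W)=a$, $\|W\|_{\mathsf{AE}}\le av=p$, and $\rho(WK)=a\rho_{\mathcal S}(K)$. By Proposition 1,
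$$\mathrm F_K^{\mathsf{AE}}(t;p)\ge ag(v)=t\,\frac sv\,g(v).$$
Take the supremum over $v$.

**Upper bound on $\mathrm F_K^{\mathsf{AE}}$:** Let $W$ be admissible, with $a=\rho(W)>0$; the case $a=0$ is trivial. Let $V_u$ and $\tilde X_u$ be as in the maximal coupling. For finite $\mathcal S\subseteq\mathcal U$, put $\xi_{\mathcal S}=\max_{u\in\mathcal S}c(\tilde X_u)$. The power constraint, (2), and Proposition 1 give

$$
a\,\mathbb E[\xi_{\mathcal S}]\le p,\qquad \rho(WK)=a\sup_{\mathcal S}\rho_{\mathcal S}(VK).\tag{17}
$$

Since $K_{\tilde X_u}\ge\nu_{\xi_{\mathcal S}}$ for all $u\in\mathcal S$, every partition $\{A_u\}_{u\in\mathcal S}$ satisfies

$$
\sum_uV_uK(A_u)=\mathbb E\Big[\sum_uK_{\tilde X_u}(A_u)\Big]\ge1-\mathbb E[g(\xi_{\mathcal S})].
$$

Hence $\rho_{\mathcal S}(VK)\le\mathbb E[g(\xi_{\mathcal S})]$. Let $v\mapsto\alpha+\beta v$ be a supporting line of $\hat g$ at $s$. It is non-negative on $\mathbb R_+$, so $\alpha,\beta\ge0$. By (17),
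$$\rho(WK)\le\alpha a+\beta p\le t(\alpha+\beta s)=t\hat g(s).$$

**Bounds on $\mathrm F_K^{\mathsf{UA}}$:** By (5), $\int\psi(y,v)K_{\mathbf 0}(\mathrm dy)=g(v)$ for rational $v$. Integrating $a\psi(y,q)+(1-a)\psi(y,q')\le\hat\psi(y,s)$ and using Lemma 1, Part 1 gives $\hat g(s)\le\Psi(s)$.

By monotonicity, the identity $\int\psi(y,v)K_{\mathbf 0}(\mathrm dy)=g(v)$ holds for all but countably many $v$. Lemma 1, Part 3 and Tonelli's theorem then give $\Psi(s)\le\mathsf Hg(s)$, with equality if $\psi$ is $\{0,1\}$-valued. Theorem 1 now yields the rest of (8). The bound $\hat g\le2g^\star$ is Lemma 1, Part 2.

**Part 1:** Let $K_x=\mathsf{Bernoulli}(g(c(x)))$. Then $K_0=\delta_0$, the profile is $g$, and we may take $\psi(y,\cdot)=g$. Hence $\mathrm F_K^{\mathsf{UA}}(t;p)=t\hat g(s)$.

For $P$ with $\int c\,\mathrm dP\le s$, let $W$ have the two rows $\delta_0$ and $(1-t)\delta_0+tP$. Then $\rho(W)\le t$, $\|W\|_{\mathsf{AE}}\le p$, and $\rho(WK)=t\int g(c(x))P(\mathrm dx)$. The supremum over $P$ is $t\hat g(s)$.

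**Part 2:** Fix $\epsilon>0$. On $\mathcal Y=[0,1]\cup\{2\}$, define

$$
K_x=\mathrm{Leb}|_{[0,1]\setminus J_x}+\mathrm{Leb}(J_x)\,\delta_2,\qquad J_x=\big(g(c(x))-\epsilon,\ g(c(x))\big)\cap[0,1].
$$

Then $K_0$ is Lebesgue measure on $[0,1]$. By continuity of $g$, the relatively open sets $J_x$ with $c(x)\le v$ have union $[0,g(v))$, and countably many of them have the same union. So the profile is $g$, and we may take $\psi(y,v)=\mathbf 1\{y<g(v)\}$. This is $\{0,1\}$-valued, so $\mathrm F_K^{\mathsf{UA}}(t;p)=t\,\mathsf Hg(s)$.

Now take $W$, $a$, and $\mathcal S$ as in (17). Put $v=(1+\epsilon)p/a$ and $e_u=\mathbb P(c(\tilde X_u)>v)$. Independence and Markov's inequality give

$$
\exp\Big(-\sum_{u\in\mathcal S}e_u\Big)\ge\prod_{u\in\mathcal S}(1-e_u)=\mathbb P(\xi_{\mathcal S}\le v)\ge\frac\epsilon{1+\epsilon}.
$$

On $[g(v),1]$, the density of $V_uK$ is $1-w_u$, where $w_u(y)=V_u(\{x:y\in J_x\})$. Only inputs with $c(x)>v$ contribute to $w_u$ there, so $\int_{g(v)}^1w_u\le\epsilon e_u$. Since $\min_u(1-w_u)\ge1-\sum_uw_u$,

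$$
\rho_{\mathcal S}(VK)\le g(v)+\epsilon\log(1+1/\epsilon).
$$

Also $v\ge s$, so $ag(v)=(1+\epsilon)t(s/v)g(v)\le tg^\star(s)+\epsilon$. By (17),
$$\mathrm F_K^{\mathsf{AE}}(t;p)\le tg^\star(s)+\epsilon+\epsilon\log(1+1/\epsilon).$$
The error term is below $\delta$ when $\epsilon$ is small. ∎

*Proof of Corollary 1.* Let $g(v)=\max\{\min(v,1)/2,\ \min(v,4)/4\}$. Since $g(v)/v$ is non-increasing, $g^\star=g$. At $t=1/4,\,1/2,\,1$, the values of $tg(1/t)$ are $1/4,\,1/4,\,1/2$.

Take the kernel constructed in Part 2 above, with $\delta<1/12$. It is dominated by $\mathrm{Leb}+\delta_2$, and it has $\mathrm F_K^{\mathsf{AE}}(1/2;1)<1/3$. Concavity would force $\mathrm F_K^{\mathsf{AE}}(1/2;1)\ge\frac23\cdot\frac14+\frac13\cdot\frac12=\frac13$. ∎

### C. Proofs for Additive Noise Channels

*Proof of Theorem 3.* Let $B=\mathcal B(\mathbf 0,1)$, and write $D\ominus rB=\{y:y+rB\subseteq D\}$. For $\lambda>0$, let $D_\lambda$ be the closure of $\{f>\lambda\}$. Boundaries of convex sets are null, so $D_\lambda$ has finite volume. It is therefore either null or a compact convex set with non-empty interior.

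Let $x_1,x_2,\dots$ be dense in $rB$. Then

$$
\begin{aligned}
1-\theta(\mathbf 0,r)&\overset{(a)}{=}\lim_{m\to\infty}\int\min_{j\le m}f(y-x_j)\,\mathrm dy\\
&\overset{(b)}{=}\lim_{m\to\infty}\int_0^\infty\operatorname{vol}\Big(\bigcap_{j\le m}(D_\lambda+x_j)\Big)\mathrm d\lambda\\
&\overset{(c)}{=}\int_0^\infty\operatorname{vol}(D_\lambda\ominus rB)\,\mathrm d\lambda.
\end{aligned}
$$

Here (a) holds because translation is continuous in $L^1$, so a measure below all the $K_{x_j}$ is below $K_x$ for every $x\in rB$. Step (b) is the layer cake formula. Step (c) uses dominated convergence, the closedness of $D_\lambda$, and $B=-B$.

By Lemma 2, $\theta(\mathbf 0,\cdot)$ is concave. It is also non-decreasing, and $M^{-1}$ is concave, so $g$ is concave. Equation (9) follows from (8).

If $M(z)=z^\kappa$, concavity and $\theta(\mathbf 0,0)=0$ give $g(sw)\le w^{1/\kappa}g(s)$ for $w\ge1$. Hence $\mathsf Hg\le\frac\kappa{\kappa-1}g$, which proves (10).

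For sharpness, take uniform noise on $[-1,1]$. Then $\psi(y,s)=\mathbf 1\{|y|+s^{1/\kappa}>1\}$ and $g(s)=\min\{1,s^{1/\kappa}\}$. Since $\psi$ is $\{0,1\}$-valued, $\mathrm F_K^{\mathsf{UA}}(t;p)=t\,\mathsf Hg(s)$. Monotone convergence gives $\mathsf Hg(s)/g(s)\to\kappa/(\kappa-1)$ as $s\to0$. ∎

*Proof of Corollary 2.* By (6), the function $1-\psi(y,s)$ in the first three cases equals

$$
e^{-\sqrt s\|y\|-s/2},\qquad e^{-\sqrt s/b},\qquad\frac{1+\beta y^2}{1+\beta(|y|+\sqrt s)^2}.
$$

Each is convex in $s$: the first two are exponentials of convex functions, and the third is the reciprocal of a positive concave function. Thus $\hat\psi=\psi$, and Theorems 1 and 2 show that both curves equal $tg(s)$. Integrating against $K_{\mathbf 0}$ gives the stated formulas. Part 4 follows from the end of the preceding proof, since $\mathsf Hg(s)=2\sqrt s-s$ for $s\le1$. ∎

*Proof of Proposition 2.* Mulgund's theorem [7, Theorem 1.1] states that every centered Gaussian vector $(G_1,\dots,G_m)$ with unit variances satisfies
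$$\mathbb P\big(\max_iG_i\le z\big)\ge\mathbb P(\zeta_m\le z)\quad\text{for all }z\in\mathbb R.$$
Since $\zeta_m\ge0$, it also stochastically dominates $(\max_iG_i)_+$.

Let $V_1,\dots,V_m$ have second moments at most $s$. Write their means as $r_iw_i$, with $\|w_i\|=1$ and $0\le r_i\le\sqrt s$. By Jensen's inequality,

$$
\frac{\mathrm d(V_iK)}{\mathrm dK_{\mathbf 0}}(y)=\int e^{\langle y,x\rangle-\|x\|^2/2}\,V_i(\mathrm dx)\ge e^{r_i\langle y,w_i\rangle-s/2}.
$$

With $G_i=-\langle Z,w_i\rangle$, it follows that

$$
\tau(VK)\ge e^{-s/2}\,\mathbb E\big[e^{-\sqrt s(\max_iG_i)_+}\big]\ge e^{-s/2}\,\mathbb E\big[e^{-\sqrt s\,\zeta_m}\big].
$$

If $d\ge m-1$, equality holds for point masses at the vertices of a centered regular simplex of circumradius $\sqrt s$. Now apply (16) with $|\mathcal U|=m$. ∎

## V. Proofs of Main Results on Applications

### A. Proofs for General Cascades

*Proof of Theorem 4.* Write $N=n-1$, $\omega=\omega(R)$, and $\beta=p/M(R)$. We may assume that the right side of (12) is less than one, so $N\omega\ge1$.

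Fix inputs $u_1,\dots,u_m$ and a measurable partition $A_1,\dots,A_m$ of $\mathcal Y$. Let $J$ be the index for which $Y_n\in A_J$. By Proposition 1, it suffices to bound $\sum_i\mathbb P_{u_i}(J=i)$ from below. We will find levels $\lambda_i$ whose sum is nearly one, such that under $\mathbb P_{u_i}$ the conditional probability of $\{J=i\}$ reaches $\lambda_i$ with probability nearly $1-\beta$.

For $1\le k\le N$, define

$$
\varphi_{i,k}(y)=\mathbb P(J=i\mid Y_k=y),\qquad h_{i,k}(x)=\int\varphi_{i,k}\,\mathrm dK_x.
$$

These functions are defined everywhere by composing the later kernels, and they do not depend on $u$. Each family sums to one over $i$. Use $\mathbb Q=\mathbb P_{u_1}$ as a reference law, and put $b_i=\mathbb Q(J=i)$.

**Step 1: The noise at a typical stage has little influence on $J$.** Let

$$
\Delta_{i,k}(x)=\int\Big(\sqrt{\varphi_{i,k}}-\sqrt{h_{i,k}(x)}\Big)^2\mathrm dK_x.
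$$

Under $\mathbb Q$,

$$
\begin{aligned}
\mathbb E\Big[\sum_i\Delta_{i,k}(X_k)\Big]&\overset{(a)}{\le}I(Y_k;J\mid X_k)\\
&\overset{(b)}{=}I(Y_k;J)-I(X_k;J)\\
&\overset{(c)}{\le}I(X_{k+1};J)-I(X_k;J).
\end{aligned}
$$

Here (a) uses the inequality $\sum_i(\sqrt{P_i}-\sqrt{Q_i})^2\le D(P\|Q)$. Steps (b) and (c) use the Markov chain $X_k\to Y_k\to X_{k+1}\to J$. All terms are finite because $J$ takes finitely many values. Summing over $k$ gives

$$
\sum_{k=1}^N\sum_i\mathbb E_{\mathbb Q}[\Delta_{i,k}(X_k)]\le I(X_n;J)\le I(X_n;Y_n)\le C.\tag{18}
$$

**Step 2: Levels that can be reached from all of $\mathcal B(\mathbf 0,R)$.** Define

$$
\ell_{i,k}(x)=\Big(\sqrt{h_{i,k}(x)}-\sqrt{2\Delta_{i,k}(x)/\omega}\Big)_+^2.
$$

Chebyshev's inequality gives

$$
K_x\big(\varphi_{i,k}<\ell_{i,k}(x)\big)\le\omega/2.\tag{19}
$$

(The probability is zero if $\ell_{i,k}(x)=0$ or $\Delta_{i,k}(x)=0$.) The inequality $(a-b)_+^2\ge a^2-2ab$ for $a,b\ge0$, followed by Cauchy–Schwarz, gives

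$$
\sum_i\ell_{i,k}(x)\ge1-2\Big(\frac2\omega\sum_i\Delta_{i,k}(x)\Big)^{1/2}.\tag{20}
$$

Let $\pi_k$ be the $\mathbb Q$-law of $X_k$ conditioned on $\{c(X_k)\le2p\}$. This event has probability at least $1/2$, so $\pi_k\le2\mathbb Q_{X_k}$. Put $\lambda_{i,k}=\int\ell_{i,k}\,\mathrm d\pi_k$. Then

$$
0\le\lambda_{i,k}\le2b_i,\qquad \frac1N\sum_{k=1}^N\sum_i\lambda_{i,k}\ge1-4\sqrt{\frac C{N\omega}}.\tag{21}
$$

The first bound follows from $\ell_{i,k}\le h_{i,k}$. The second follows from (18), (20), and Jensen's inequality.

For each pair $(i,k)$, some $x'$ with $c(x')\le2p$ satisfies $\ell_{i,k}(x')\ge\lambda_{i,k}$. Apply (19) at $x'$. For every $x$ with $\|x\|\le R$, we obtain

$$
K_x(\varphi_{i,k}\ge\lambda_{i,k})\ge1-\frac\omega2-\|K_x-K_{x'}\|_{\mathsf{TV}}\ge\frac\omega2.\tag{22}
$$

**Step 3: One level for many stages.** Let $L=\lceil\sqrt{N/\omega}\,\rceil$. Since $N\omega\ge1$, we have $L\le N$. Let $\lambda_i$ be the $L$th largest of $\lambda_{i,1},\dots,\lambda_{i,N}$. At most $L-1$ of these numbers exceed $\lambda_i$, so the first bound in (21) gives
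$$\frac1N\sum_k\lambda_{i,k}\le\lambda_i+\frac{2(L-1)}Nb_i.$$
Summing over $i$ and using the second bound in (21),

$$
\sum_i\lambda_i\ge1-\frac{2+4\sqrt C}{\sqrt{N\omega}}.\tag{23}
$$

**Step 4: Reaching the level.** Fix $i$, and choose stages $k_1<\dots<k_L$ with $\lambda_{i,k_j}\ge\lambda_i$. Let $\mathcal E_j$ be the event that $\varphi_{i,k_l}(Y_{k_l})<\lambda_i$ for all $l\le j$. Put $\sigma_j=\mathbb P_{u_i}(\mathcal E_j)$, with $\sigma_0=1$. Then

$$
\sigma_{j-1}-\sigma_j\overset{(a)}{\ge}\frac\omega2\,\mathbb P_{u_i}\big(\mathcal E_{j-1},\ \|X_{k_j}\|\le R\big)\overset{(b)}{\ge}\frac\omega2(\sigma_{j-1}-\beta),
$$

where (a) uses (22) and the Markov property, and (b) uses the power constraint under $\mathbb P_{u_i}$. Thus $\sigma_j-\beta\le(1-\omega/2)(\sigma_{j-1}-\beta)$. Since $e^{-z/2}\le1/z$ for $z>0$,

$$
\sigma_L\le\beta+e^{-L\omega/2}\le\beta+\frac1{\sqrt{N\omega}}.
$$

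Decomposing according to the first of these stages at which the level is reached,

$$
\mathbb P_{u_i}(J=i)\ge\sum_{j=1}^L\mathbb E_{u_i}\big[\varphi_{i,k_j}(Y_{k_j})\,\mathbf 1_{\mathcal E_{j-1}\setminus\mathcal E_j}\big]\ge\lambda_i\Big(1-\beta-\frac1{\sqrt{N\omega}}\Big).
$$

Summing over $i$ and using (23) gives

$$
\sum_i\mathbb P_{u_i}(J=i)\ge1-\beta-\frac{3+4\sqrt C}{\sqrt{N\omega}}.
$$

This bound does not depend on $m$, the inputs, or the partition. Proposition 1 yields (12). ∎

*Proof of Proposition 3.* Write $\omega=\omega(R)$, and let $\mathbb Q$ be the unconditional law of the chain. Fix $u$ and a measurable $A\subseteq\mathcal Y$. For $1\le k\le n$, let
$$\varphi_k(y)=\mathbb P(Y_n\in A\mid Y_k=y),$$
and let $h_k(x)$ and $v_k(x)$ be the mean and variance of $\varphi_k$ under $K_x$.

Under either $\mathbb P_u$ or $\mathbb Q$, the sequence $h_1(X_1),\varphi_1(Y_1),h_2(X_2),\dots$ is a $[0,1]$-valued martingale. Its increments are orthogonal, so $\sum_k\mathbb E[v_k(X_k)]\le1/4$ under both laws. Since $\mathbb Q(c(X_k)\le2p)\ge1/2$, we can choose $x_k$ with $c(x_k)\le2p$ and $v_k(x_k)\le2\,\mathbb E_{\mathbb Q}[v_k(X_k)]$.

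If $\|x\|\le R$, the normalization $\mu$ of $K_x\wedge K_{x_k}$ satisfies $\mu\le K_x/\omega$ and $\mu\le K_{x_k}/\omega$. Compare both $h_k(x)$ and $h_k(x_k)$ with $\int\varphi_k\,\mathrm d\mu$ by Cauchy–Schwarz. This gives, for every $x\in\mathcal X$,

$$
|h_k(x)-h_k(x_k)|\le\mathbf 1\{\|x\|>R\}+\frac{\sqrt{v_k(x)}+\sqrt{v_k(x_k)}}{\sqrt\omega}.
$$

Set $x=X_k$, integrate under each law, and average over $k$. The triangle inequality and Jensen's inequality give

$$
|\mathbb P_u(Y_n\in A)-\mathbb Q(Y_n\in A)|\le\frac1n\sum_{k=1}^n\big(\mathbb P_u(\|X_k\|>R)+\mathbb Q(\|X_k\|>R)\big)+\frac{1+\sqrt2}{\sqrt{n\omega}}.
$$

The right side does not depend on $A$. Take the supremum over $A$, average over $u\sim P_U$, and apply Markov's inequality to obtain (13). ∎

### B. Proof for Gaussian Cascades

*Proof of Theorem 5.* Let $n$ be large in terms of $p$.

**Upper bounds:** In every dimension, $I(X;Y)\le\mathbb E[D(K_X\|K_{\mathbf 0})]=\mathbb E\|X\|^2/2$, so $C\le p/2$. Also $1-\|K_x-K_{x'}\|_{\mathsf{TV}}=2\Phi(-\|x-x'\|/2)$, so
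$$\omega(R)=2\Phi\big(-(R+\sqrt{2p})/2\big).$$
Choose $R=2z-\sqrt{2p}$, where $z=\sqrt{2\log n-10\log\log n}$. The Gaussian tail estimate gives $\omega(R)\ge c_0(\log n)^{9/2}/n$ for an absolute constant $c_0>0$. The last terms of (12) and (13) are therefore $O((\log n)^{-9/4})$. Since $R^2=8\log n+O(\sqrt{\log n})$, both upper bounds follow.

**Lower bounds:** Let $e$ be a unit vector, and now put

$$
R^2=8\log n+16\log\log n,\qquad \epsilon=\Phi(-R/2),\qquad t=\frac p{R^2}-n\epsilon.
$$

Since $\epsilon\le e^{-R^2/8}$, we have $n\epsilon\le(\log n)^{-2}$. In particular, $t\in(0,1)$.

Given an initial bit $B_0$, set

$$
X_k=RB_{k-1}e,\qquad B_k=\mathbf 1\{\langle Y_k,e\rangle>R/2\}.
$$

Each stage flips the bit independently with probability $\epsilon$. If $\mathbb P(B_0=1)\le t$, then $\mathbb E\|X_k\|^2\le R^2(t+n\epsilon)=p$ for all $k$.

For (14), let $B_0\sim\mathsf{Bernoulli}(t)$ for one value of $u$, and let $B_0=0$ for all other values. The probabilities of $\{B_n=1\}$ then differ by $t(1-2\epsilon)^n$, so
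$$\rho(T)\ge t(1-2\epsilon)^n.$$
For (15), take $U=B_0\sim\mathsf{Bernoulli}(t)$. Then
$$I_{\mathsf{TV}}(U;Y_n)\ge I_{\mathsf{TV}}(B_0;B_n)=2t(1-t)(1-2\epsilon)^n.$$
Finally, $(1-2\epsilon)^n\ge1-2(\log n)^{-2}$ and $t=p/(8\log n)+O(\log\log n/(\log n)^2)$. This proves both lower bounds. ∎

## VI. Conclusion

We computed the uniform average Doeblin curve of every Markov kernel, found the optimal bounds on both power-constrained curves in terms of the profile, and settled their concavity. For Gaussian cascades, we obtained the exact leading constant of multi-way dissipation, independently of the dimension and the number of inputs.

Two questions remain. First, for a general kernel we determine the average extremal curve only within a factor of two. Theorem 2 shows that an exact formula must use more than the profile. Second, we do not know whether the dependence on capacity in Theorem 4 can be removed.

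## Appendix: Technical Lemmata

Both lemmata are classical in substance. Lemma 1, Part 2 is the usual comparison of a quasi-concave function, in the sense of interpolation theory, with its concave majorant [9, Chapter 2]. For Lemma 2, see [6].

**Lemma 1 (Properties of Envelopes).** *Let $f:\mathbb R_+\to[0,1]$ be non-decreasing, and let $s>0$.*

1. *$\hat f(s)$ is the supremum of $af(q)+(1-a)f(q')$ over rational $a\in[0,1]$ and $q,q'\ge0$ with $aq+(1-a)q'\le s$.*
2. *$\hat f(s)\le2f^\star(s)$.*
3. *$\hat f(s)\le\mathsf Hf(s)$, with equality if $f$ is $\{0,1\}$-valued.*

*Proof.* The function $\hat f$ is concave and non-negative on $\mathbb R_+$. Hence, it is non-decreasing, and it is continuous on $(0,\infty)$.

**Part 1:** Concavity and monotonicity show that the supremum is at most $\hat f(s)$. For $0<s'<s$, Carathéodory's theorem for envelopes expresses $\hat f(s')$ as the supremum of $af(v)+(1-a)f(v')$ over real triples with $av+(1-a)v'=s'$. Round $v$ and $v'$ slightly upward to rationals, and approximate $a$ by a rational. The mean stays below $s$, and the value decreases by an arbitrarily small amount. Now let $s'\uparrow s$.

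**Part 2:** For every $v\ge0$, we have $f(v)\le f^\star(s)\max\{1,v/s\}\le f^\star(s)(1+v/s)$. Evaluate this affine majorant at $v=s$.

**Part 3:** If $f$ is $\{0,1\}$-valued with its jump at $v_0\in[0,\infty]$, both sides equal $\min\{1,s/v_0\}$. In general, $f=\int_0^1\mathbf 1\{f>\lambda\}\,\mathrm d\lambda$. Hence $\mathsf Hf$, extended by $\mathsf Hf(0)=f(0)$, is an average of concave functions. It is at least $f$ by monotonicity, so it is at least $\hat f$. ∎

**Lemma 2 (Volume of Inner Parallel Bodies).** *Let $D\subset\mathbb R^d$ be compact and convex, and let $B$ be the closed unit ball of a norm. Then $v(r)=\operatorname{vol}(D\ominus rB)$ is convex on $\mathbb R_+$.*

*Proof.* If polytopes $D_m$ decrease to $D$, then $D_m\ominus rB$ decreases to $D\ominus rB$. It therefore suffices to treat a polytope $D=\{\min_j\ell_j\ge0\}$, where the $\ell_j$ are finitely many distinct affine functions whose linear parts have dual norm one. Then $D\ominus rB=\{\min_j\ell_j\ge r\}$.

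The cells $E_j=\{\ell_j=\min_i\ell_i\}$ partition $\mathbb R^d$ up to null sets. Choose $b_j\in B$ at which the linear part of $\ell_j$ equals one. For $h>0$, translation by $-hb_j$ lowers $\ell_j$ by exactly $h$ and lowers every other $\ell_i$ by at most $h$. It therefore maps
$$E_j\cap\{r+h\le\ell_j<r+2h\}\quad\text{into}\quad E_j\cap\{r\le\ell_j<r+h\}.$$
Summing volumes over $j$ gives $v(r+h)-v(r+2h)\le v(r)-v(r+h)$. Thus $v$ is midpoint convex and bounded, and so it is convex. ∎
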